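\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ph}{\varphi}

\begin{document}
\title[Counterexample to Ramaekers's conjecture for four integers]
{Spaces of polynomials and a counterexample to\\
Ramaekers's conjecture for four integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Mathematics Subject Classification: 11D75, 11C08.}

\begin{abstract}
The $abc$ conjecture predicts that the qualities of vanishing sums of three coprime integers have upper limit $1$. Ramaekers conjectured the same for sums of $n$ pairwise coprime integers with no vanishing subsum. H\"olzl, Kleine and Stephan disproved this for $n\geq5$ and left open the case $n=4$.

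We show that for $n=4$ the upper limit is at least $9/7$. It stays above $1$ if any finite set of primes is forbidden and any curve is removed. The examples come from two-dimensional spaces of polynomials with few singular points.

We also raise the general lower bound for $n\geq 6$ from $5/4$ to $7/5$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Content of the paper}
A polynomial identity of large degree with few distinct roots gives vanishing sums of integers with small radical, see \cite{BB}, \cite{DG}, \cite{G}. If the degree is $H$ and there are $r$ roots, one of them rational, then one gets sums whose quality has lower limit at least $H/(r-1)$. For three coprime polynomials $H\leq r-1$ by the Mason--Stothers theorem, in agreement with the $abc$ conjecture.

In this paper we study sums of $n\geq4$ pairwise coprime integers. Here a polynomial identity is not enough, because its terms must also take pairwise coprime values. This is a condition at every prime. For $n=4$ it forces all four values to be odd, which rules out the familiar identities, such as $(x+1)^3-(x-1)^3=6x^2+2$.

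Our use of special exponents is in the spirit of the argument by which Mukhin and Varchenko \cite{MV} disproved the Bethe Ansatz Conjecture for the Gaudin model. They take spaces of polynomials that are determined by their singular points and exponents, so that the coefficients are explicit rational functions of the exponents. Then they find integer exponents at which an additional algebraic relation holds. In their case a quadratic polynomial becomes a square.

We work with two-dimensional spaces invariant under $x\mapsto-x$, with two or four singular points. In our case the polynomial of smallest degree in the space becomes a rational combination of two rational cubes, see Proposition \ref{nine}. This gives a counterexample to Ramaekers's conjecture for $n=4$, see Theorem \ref{main}. Letting the exponents grow, we obtain infinitely many curves of counterexamples that avoid any given primes, see Theorem \ref{dense}. A space with two singular points gives the bound for $n\geq6$, see Theorem \ref{six}.

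\medskip

The rest of the introduction contains the precise statements and the counterexample. Section \ref{spaces sec} describes the spaces of polynomials and two identities. In Section \ref{local sec} we pass from polynomials to integers. Section \ref{four sec} treats $n=4$, and Section \ref{six sec} treats $n\geq6$. Section \ref{app sec} lists what remains open.

\subsection{The strong $n$-conjectures}
The {\it quality} of a tuple $a=(a_1,\dots,a_n)$ of non-zero integers is
\[
q(a)=\frac{\log\max_i|a_i|}{\log\rad(a_1\cdots a_n)},
\]
where $\rad$ is the product of the distinct prime divisors. Let $R(n)$ be the set of tuples with pairwise coprime entries, zero sum, and no vanishing proper subsum. Let $Q_{R(n)}$ be the upper limit of $q$ on $R(n)$.

Ramaekers \cite{R} conjectured that $Q_{R(n)}=1$ for all $n\geq3$. For $n=3$ this is the $abc$ conjecture. Browkin \cite{B} and Darmon and Granville \cite{DG} had conjectured finiteness for closely related upper limits.

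Let $M$ be a positive integer. We call a tuple of non-zero integers {\it $M$-admissible} if
\begin{enumerate}
\item[(i)] its entries are pairwise coprime and have zero sum;
\item[(ii)] a relation $\sum_i\ep_ia_i=0$ with $\ep_i\in\{-1,0,1\}$ holds only if $\ep_1=\dots=\ep_n$;
\item[(iii)] no entry is divisible by $4$ or by an odd prime divisor of $M$.
\end{enumerate}
Let $Q(n,M)$ be the upper limit of $q$ on the $M$-admissible $n$-tuples. Clearly $Q_{R(n)}\geq Q(n,M)$. In \cite{HKS} one fixes a finite set $F\subset\{3,4,\dots\}$ of forbidden divisors and studies the corresponding upper limit $Q_{U(F,n)}$. It is at least $Q(n,M)$, where $M$ is the product of the elements of $F$.

Konyagin obtained the lower bound $3/2$ for odd $n\geq5$ without the subsum condition, see \cite{B}. H\"olzl, Kleine and Stephan \cite{HKS} proved that
\begin{align*}
&Q_{U(F,n)}\geq 5/3 &&\text{for odd $n\geq5$, if $5,10\notin F$},\\
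&Q_{U(F,n)}\geq 5/4 &&\text{for $n\geq6$ and all $F$},\\
&Q_{U(F,5)}>1 &&\text{for all $F$}.
\end{align*}
See \cite{T} for a formalisation. Thus Ramaekers's conjecture fails for $n\geq5$. The case $n=4$ is left open in \cite{HKS}. We prove that
\begin{align*}
&Q(4,M)\geq 9/7 &&\text{if $3\nmid M$},\\
&Q(4,M)>1 &&\text{for all $M$},\\
&Q(n,M)\geq 7/5 &&\text{for $n\geq6$ and all $M$}.
\end{align*}
So the conjecture fails in every case except, possibly, the $abc$ conjecture itself.

\subsection{The case of four integers}
We have the identity
\begin{equation}\label{id9}
(5z+8)^5(z-2)^4-(5z-8)^5(z+2)^4+(21z^2-64)^3+3(17z^2-64)^3=0 .
\end{equation}
It has degree $9$, and its terms have $8$ distinct roots in all.

\bigskip

\noindent
{\bf A counterexample to Ramaekers's conjecture.}
\newline
{\it Let $z=2+13^k$ with $k$ positive and odd. Then the four terms of \eqref{id9} form an element of $R(4)$. As $k\to\infty$, the lower limit of the qualities is at least $9/7$.}

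\bigskip

{\it Example.} For $k=1$ we get
\[
83^5\cdot13^4-67^5\cdot17^4+4661^3+3\cdot3761^3=0 .
\]

\section{Spaces of polynomials}\label{spaces sec}
In this section we introduce the spaces and derive two identities from them. As in \cite{MV}, the {\it singular points} of a space with basis $f,g$ are the roots of the Wronskian $W(f,g)=fg'-f'g$.

\subsection{The spaces $V(a,b)$}
Let $a$ be odd and $b$ even, both positive. Set
\[
H=a+b,\qquad \ph(x)=(x+b)^a(x-a)^b,\qquad h(x)=\ph(x)+\ph(-x).
\]
Let $V(a,b)$ be the span of $\ph(x)$ and $\ph(-x)$.

\begin{lem}\label{wr}
We have
\[
W(\ph(x),\ph(-x))=2ab(a-b)H\,(x^2-b^2)^{a-1}(x^2-a^2)^{b-1}.
\]
The polynomial $h$ is even and has degree $H-3$.
\end{lem}
\begin{proof}
The logarithmic derivatives of $\ph(x)$ and $\ph(-x)$ are
\[
\frac{H(x+b-a)}{(x+b)(x-a)},\qquad \frac{H(x-b+a)}{(x-b)(x+a)}.
\]
The second minus the first equals $2ab(b-a)H/\big((x^2-a^2)(x^2-b^2)\big)$. Multiplying by $\ph(x)\ph(-x)=-(x^2-b^2)^a(x^2-a^2)^b$, we get the formula.

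Since $h$ is even and $H$ is odd, $\deg h\neq H$. Hence $W(\ph,h)$ has degree $H+\deg h-1$. By the formula, this degree is $2H-4$.
\end{proof}

For $a=1$ the only singular points are $\pm1$. Up to an affine change of variable, $V(1,b)$ is then one of the spaces of Jacobi polynomials in \cite[Section 1.2]{MV}. For $a>1$ there are four singular points. Pairs of polynomials such as $\ph(x),-\ph(-x)$, whose difference has the least degree allowed by the multiplicities of their roots, are known as Davenport--Zannier pairs, see \cite{PZ}.

\subsection{An identity of degree nine}
We look for decompositions of $h$ into two terms with few roots. If $H=9$, then $h$ is a cubic in $X=x^2$. By Sylvester's classical theorem, a general cubic is a combination of two cubes of linear polynomials, and these are the factors of its Hessian. They are rational only if a discriminant is a square. This happens for $(a,b)=(5,4)$, where
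\[
h=\frac{(400-21X)^3+3(400-17X)^3}{200}.
\]
The substitution $x=5z/2$ turns this equality into \eqref{id9}, which we check directly.

\begin{prop}\label{nine}
Identity \eqref{id9} holds.
\end{prop}
\begin{proof}
The first two terms add up to twice the even part of the product of
\begin{align*}
(5z+8)^5&=3125z^5+25000z^4+80000z^3+128000z^2+102400z+32768,\\
(z-2)^4&=z^4-8z^3+24z^2-32z+16 .
\end{align*}
This gives $-24000z^6+251136z^4-884736z^2+1048576$. The last two terms are
\begin{align*}
(21z^2-64)^3&=9261z^6-84672z^4+258048z^2-262144,\\
3(17z^2-64)^3&=14739z^6-166464z^4+626688z^2-786432 .
\end{align*}
The total is zero.
\end{proof}

\subsection{An identity of degree seven}
The span of $(x+w)^7$ and $(x-w)^7$ has two singular points. Its polynomial of smallest degree is again a cubic in $x^2$. Modulo constants, this cubic has a one-parameter family of decompositions into two cubes. We use the following normalization.

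Let $t>1$ be an integer. Set
\[
u=t^7,\qquad d=\frac{u^2-1}{14},\qquad w=dt,
\]
and
\begin{align*}
g_1&=(x+w)^7, & g_3&=t\Big(x^2+\frac{(4u+5)w^2}{3}\Big)^3,\\
g_2&=-(x-w)^7, & g_4&=-\Big(t^5x^2+\frac{(5u+4)d^2}{3}\Big)^3 .
\end{align*}

\begin{prop}\label{seven}
We have
\[
g_1+g_2+g_3+g_4=K,\qquad K=\frac{128\,d^7(7u^2+13u+7)}{27}.
\]
The polynomials $g_i$ are pairwise coprime. If $\sum_i\ep_ig_i$ is constant for some numbers $\ep_i$, then $\ep_1=\dots=\ep_4$.
\end{prop}
\begin{proof}
We have $g_1+g_2=14wx^6+70w^3x^4+42w^5x^2+2w^7$. The coefficients of $x^6$, $x^4$, $x^2$ in $\sum_i g_i$ are
\[
t(14d+1-u^2),\qquad 5d^2t^3(14d+1-u^2),\qquad 3d^4t^5(14d+1-u^2),
\]
so they vanish. The constant term is
\[
\frac{d^6}{27}\big(54du+u(4u+5)^3-(5u+4)^3\big).
\]
It equals $K$, because $u(4u+5)^3-(5u+4)^3=14d\,(64u^2+115u+64)$.

The roots of $g_1,g_2$ are real and distinct, while those of $g_3,g_4$ are not real. A common root of $g_3,g_4$ would give $u(4u+5)=5u+4$, that is, $u^2=1$.

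Suppose that $\sum_i\ep_ig_i$ is constant. The coefficient of $x^7$ gives $\ep_1=\ep_2$. Hence $(\ep_3-\ep_1)g_3+(\ep_4-\ep_1)g_4$ is constant. Differentiating with respect to $x^2$, we get a linear relation between the squares of two non-proportional linear polynomials in $x^2$. Such a relation is trivial.
\end{proof}

\section{From polynomials to integers}\label{local sec}
In this section we reduce the existence of pairwise coprime values to conditions at each prime. We write $v_p$ for the $p$-adic valuation.

\subsection{Local conditions}
Let $f_1,\dots,f_4\in\Q[x]$, and let $y\in\Q$ be a root of none of them. We say that $y$ is {\it balanced at $p$} if the four numbers $v_p(f_i(y))$ are equal. We say that $y$ is {\it nearly balanced at $p$} if at least three of them are equal to their minimum.

The next lemma uses the standard device of making one linear factor a constant times a prime power, cf. \cite{BB}, \cite{HKS}.

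\begin{lem}\label{local}
Let $f_1,\dots,f_4\in\Q[x]$ be non-constant and pairwise coprime. Let their product have at most $r$ distinct complex roots, including a rational root $\xi$. Suppose that for every prime $p$ there is a point $y_p$ which is nearly balanced at $p$, and is balanced at $p$ if $p\mid 2M$.

Then there are $c\in\Q^\times$ and $x_k\in\Q$ with $|x_k|\to\infty$ such that the numbers $a_i=cf_i(x_k)$ are pairwise coprime integers, prime to $2M$, and
\[
\rad(a_1a_2a_3a_4)=O(|x_k|^{r-1}).
\]
If $\min_iv_p(f_i(y_p))=0$ for all $p$, then one can take $c=1$.
\end{lem}
\begin{proof}
Choose a finite set $P$ of primes, containing the prime divisors of $2M$, with the following property. The $f_i$ have coefficients in $A=\Z[1/p: p\in P]$, and their leading coefficients and pairwise resultants are units of $A$. Then $\xi\in A$.

The valuations $v_p(f_i(y))$ are constant on a $p$-adic neighborhood of $y_p$. By the Chinese remainder theorem there is $x_0\in A$ lying in these neighborhoods for all $p\in P$. In particular $x_0\neq\xi$. Take a prime $\ell\notin P$ and an integer $e>0$ such that $\ell^e$ is sufficiently close to $1$ in $\Z_p$ for all $p\in P$. Then all the points
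\[
x_k=\xi+(x_0-\xi)\ell^{ek}\in A,\qquad k\geq 1,
\]
lie in the same neighborhoods. Set
\[
c=\prod_{p\in P}p^{-m_p},\qquad m_p=\min_iv_p(f_i(y_p)).
\]
The numbers $a_i$ are integers. A prime $p\in P$ divides at most one of them, and none if $p\mid2M$. A prime $p\notin P$ divides at most one of them, since the resultants are units.

Let $(x-\xi)G(x)$ be the monic squarefree polynomial with the same roots as $f_1f_2f_3f_4$. Then $G\in A[x]$, and each $f_i$ divides a power of $(x-\xi)G$ in $A[x]$. The prime divisors of the numerator of $x_k-\xi$ lie in a fixed finite set. So, apart from finitely many primes, every prime divisor of $a_1a_2a_3a_4$ divides the numerator of $G(x_k)$. The denominators of the numbers $G(x_k)$ are bounded, and $\deg G\leq r-1$. The estimate follows.
\end{proof}

\subsection{The subsum condition}
For four terms, condition (ii) is automatic.

\begin{lem}\label{sub4}
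Let $a_1,\dots,a_4$ be pairwise coprime odd integers with $|a_i|>1$ and zero sum. Then they satisfy condition {\rm (ii)}.
\end{lem}
\begin{proof}
Consider a relation with $\ep_i\in\{-1,0,1\}$. It cannot have exactly one or three non-zero coefficients, by parity. It cannot have exactly two, since $|a_i|\neq|a_j|$ for $i\neq j$. If it has four, and they are not all equal, then the numbers $(\ep_i+1)/2$ give a relation of a kind already excluded.
\end{proof}

For more terms we split a constant into rapidly growing summands. This idea is taken from \cite{HKS}.

\begin{lem}\label{pad}
Let $b_0$ be a positive even integer, let $L\geq1$, and let $m\geq2$. There are pairwise coprime integers $b_1,\dots,b_m$ with $b_0+b_1+\dots+b_m=0$ such that
\begin{itemize}
\item none of $b_1,\dots,b_m$ is divisible by $4$ or by an odd prime divisor of $L$;
\item the tuple $(b_0,\dots,b_m)$ satisfies condition {\rm (ii)}.
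\end{itemize}
\end{lem}
\begin{proof}
We choose $b_1,\dots,b_{m-1}$ in turn, so that $b_i>2(b_0+\dots+b_{i-1})$. Take for $b_1,\dots,b_{m-2}$ distinct odd primes not dividing $L$, except that $b_1$ is twice such a prime if $m$ is odd. Then $N=b_0+\dots+b_{m-2}$ is even.

By Dirichlet's theorem, there is a prime $b_{m-1}>2N$ which is congruent to neither $0$ nor $-N$ modulo any odd prime divisor of $Lb_1\cdots b_{m-2}$. Set $b_m=-N-b_{m-1}$. This number is odd and is prime to $Lb_1\cdots b_{m-1}$.

If $\sum_{i=0}^m\ep_ib_i=0$, then $\sum_{i=0}^{m-1}(\ep_i-\ep_m)b_i=0$. The coefficients have absolute value at most $2$, so they vanish by the growth condition.
\end{proof}

\section{Applications to sums of four integers}\label{four sec}
In this section we first treat the counterexample, and then construct an infinite family of identities.

\subsection{A counterexample to Ramaekers's conjecture}

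\begin{theorem}\label{main}
Let $z=2+13^k$ with $k$ positive and odd. Then the terms of \eqref{id9} form a $1$-admissible quadruple, and the lower limit of its quality as $k\to\infty$ is at least $9/7$. In particular,
\[
Q_{R(4)}\geq 9/7 .
\]
Moreover, $Q(4,M)\geq9/7$ for every $M$ not divisible by $3$.
\end{theorem}
\begin{proof}
The number $z$ is odd, is divisible by $3$, and is congruent to $0$ or $4$ modulo $5$. Set
\[
A_\pm=5z\pm8,\qquad B_\pm=z\pm2,\qquad C_1=21z^2-64,\qquad C_2=17z^2-64 .
\]
These numbers are prime to $6$, and $B_\pm$ are prime to $5$. The terms of \eqref{id9} are
\[
A_+^5B_-^4,\qquad -A_-^5B_+^4,\qquad C_1^3,\qquad 3C_2^3 .
\]
They are pairwise coprime because of the relations
\begin{gather*}
A_+-A_-=16,\qquad B_+-B_-=4,\qquad 5B_+-A_+=2,\qquad A_--5B_-=2,\\
21A_+A_--25C_1=256,\qquad 17A_+A_--25C_2=512,\\
C_1-21B_+B_-=20,\qquad C_2-17B_+B_-=4,\qquad 17C_1-21C_2=256 .
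\end{gather*}
By Lemma \ref{sub4} the quadruple is $1$-admissible. Since $B_-=13^k$, the radical is at most
\[
39\,A_+A_-B_+C_1C_2=O(z^7).
\]
The first term exceeds $z^9$. This proves the first assertion.

For the last assertion we apply Lemma \ref{local} to the terms of \eqref{id9}, with $r=8$. Their roots are distinct, so they are pairwise coprime polynomials. Their values at $z=1$ and $z=0$ are
\[
(13^5,\ 3^9,\ -43^3,\ -3\cdot47^3),\qquad 2^{18}\,(2,\ 2,\ -1,\ -3).
\]
So $z=1$ is balanced at $2$. The point $z=0$ is nearly balanced at $3$ and balanced at every $p\geq5$. Lemmas \ref{local} and \ref{sub4} give $M$-admissible quadruples of size comparable to $|x_k|^9$ and of radical $O(|x_k|^7)$.
\end{proof}

\subsection{A family of identities}\label{family sec}
Let $j\geq5$ be an integer with $j\equiv1\pmod4$. Consider the space $V(3,b)$ with
\[
b=6j-10,\qquad H=b+3=6j-7 .
\]
Note that $v_2(b)=2$ and $3\nmid b$. We have
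\[
\ph(x)=\ph(0)\Big(1+\frac xb\Big)^3\Big(1-\frac x3\Big)^b,\qquad \ph(0)=b^3\,3^b .
\]
Hence $h(x)=2\ph(0)\big(1+\ga x^2+O(x^4)\big)$, where
\begin{equation}\label{gamma}
\ga=\frac3{b^2}-1+\frac{b(b-1)}{18}.
\end{equation}
In particular $\ga>0$ and $v_2(\ga)=-4$. Set
\[
T(x)=2\ph(0)\Big(1+\frac{\ga x^2}{j}\Big)^j,\qquad S(x)=h(x)-T(x),
\]
and
\begin{equation}\label{terms}
f_1=\ph(x),\qquad f_2=\ph(-x),\qquad f_3=-T(x),\qquad f_4=-S(x).
\end{equation}
Then $f_1+f_2+f_3+f_4=0$.

The polynomial $S$ is even and divisible by $x^4$. It is non-zero, since $h\in\Z[x]$ and the leading coefficient of $T$ has $2$-adic valuation $7-4j<0$. By Lemma \ref{wr} and the inequality $2j\leq b$, its degree is at most $b$. So the number of distinct roots of $f_1f_2f_3f_4$ is at most
\begin{equation}\label{count}
2+2+2+1+(b-4)=H .
\end{equation}

\begin{lem}\label{two}
The point $1/2$ is balanced at $2$. For every odd prime $p$, every sufficiently high power of $p$ is nearly balanced at $p$.
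\end{lem}
\begin{proof}
We have $v_2(\ph(\pm1/2))=-H$. Since $v_2(2\ph(0))=7$ and $v_2(\ga/(4j))=-6$, we also have
\[
v_2(T(1/2))=7-6j=-H .
\]
A sum of three numbers with the same $2$-adic valuation has that valuation. So $v_2(f_4(1/2))=-H$ as well.

The values of \eqref{terms} at $x=0$ are $\ph(0)\,(1,1,-2,0)$. The second assertion follows by continuity.
\end{proof}

\begin{lem}\label{odd}
Let $M$ be odd and divisible by $3$. There are infinitely many $j$ as above for which the polynomials \eqref{terms} are pairwise coprime and have a point balanced at every prime divisor of $M$.
\end{lem}
\begin{proof}
Regard $b$ and $\ga$ as rational functions of $j$. At $j=0$ they take the non-zero values $-10$ and $\ga_0=4627/900$.

Let $y=M^s$, and consider the conditions
\begin{equation}\label{cond}
j\in-\frac{\ga_0y^2}{2}\,(1+p\Z_p)\qquad\text{for all primes } p\mid M .
\end{equation}
As $s$ grows, they force $j$ to tend to $0$ in $\Z_p$. So we can fix $s$ such that $\ga_0y^2\in\Z_p$ and such that \eqref{cond} implies
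\[
\ga/\ga_0\in1+p\Z_p,\qquad v_p(y)>v_p(3b),
\]
for all $p\mid M$. By the Chinese remainder theorem, infinitely many $j\geq5$ with $j\equiv1\pmod 4$ satisfy \eqref{cond}. Take any of them.

Let $p\mid M$. Then $\ph(\pm y)/\ph(0)\equiv1$ and $\ga y^2/j\equiv-2$ modulo $p$. Since $j$ is odd, we get $T(y)/\ph(0)\equiv-2$. Thus
\[
\frac{1}{\ph(0)}\big(f_1(y),f_2(y),f_3(y),f_4(y)\big)\equiv(1,1,2,-4)\pmod p,
\]
and $y$ is balanced at $p$.

It remains to check coprimality. The roots $-b,3$ of $f_1$ and $b,-3$ of $f_2$ are distinct. The roots of $T$ are not real, since $\ga>0$.

Next, $S(\pm3)\neq0$, because $h(3)$ is an integer and $v_2(T(3))=7-4j<0$. We also have $S(\pm b)=\ph(b)-T(b)$, where $v_2(\ph(b))=9$. Since $\ga b^2/j$ is a $2$-adic unit, $v_2(T(b))\geq7+j>9$. So $S(\pm b)\neq0$.

Finally, let $\eta$ be a root of $T$ in an algebraic closure of $\Q_3$. Then $\eta^2=-j/\ga$, so $v_3(\eta)=v_3(y)>v_3(3b)$. Hence $h(\eta)/\ph(0)$ is congruent to $2$ modulo the maximal ideal. Therefore $S(\eta)=h(\eta)\neq0$.
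\end{proof}

\subsection{Forbidden primes and exceptional curves}
A quadruple with zero sum defines a point of the projective plane $\Pi=\{a_1+a_2+a_3+a_4=0\}\subset{\mathbb P}^3$.

\begin{theorem}\label{dense}
Let $M$ be a positive integer, and let $Z\subset\Pi$ be an algebraic curve, possibly reducible. Then there are $\ep>0$ and infinitely many $M$-admissible quadruples outside $Z$ with quality greater than $1+\ep$. In particular, $Q(4,M)>1$.
\end{theorem}
\begin{proof}
Replacing $M$ by three times its odd part, we may assume that $M$ is odd and divisible by $3$. Take $j$ as in Lemma \ref{odd}. By Lemmas \ref{two} and \ref{odd} and by \eqref{count}, Lemma \ref{local} applies to \eqref{terms} with $r=H$. Together with Lemma \ref{sub4}, it gives infinitely many $M$-admissible quadruples whose qualities have lower limit at least $H/(H-1)$.

These quadruples lie on the irreducible curve $\Gamma_j\subset\Pi$ parametrized by $(f_1:f_2:f_3:f_4)$. We claim that $\Gamma_j$ has degree $H$.

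First, $\Gamma_j$ is not a line. Indeed, a combination of $f_1,f_2$ of degree less than $H$ is a multiple of $h$. The polynomial $T$ is not such a multiple, since $T$ and $h$ have no common root. So $f_1,f_2,f_3$ are linearly independent.

Now let $\psi$ be the induced map from ${\mathbb P}^1$ to the normalization of $\Gamma_j$. The line $a_1=0$ cuts out a divisor $E$ on the normalization, and
\[
\psi^*E=3\,[-b]+b\,[3].
\]
If $E$ were supported at one point, its degree would divide both $3$ and $b$, and $\Gamma_j$ would be a line. So $E$ is supported at two points, and $\psi$ is totally ramified over each of them. Then $\deg\psi$ divides both $3$ and $b$. Hence $\deg\psi=1$, which proves the claim.

Choose $j$ with $H>\deg Z$. Then $\Gamma_j\cap Z$ is finite, and the theorem holds with any $\ep<1/(H-1)$.
\end{proof}

{\bf Remark.} Vojta's conjecture \cite{V} predicts that, for each $\ep>0$, the coprime quadruples with zero sum and quality greater than $1+\ep$ lie on some curve in $\Pi$. Our results agree with this. Theorem \ref{dense} shows that the curve has to depend on $\ep$, even for pairwise coprime quadruples.

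\section{Applications to sums of six or more integers}\label{six sec}
In this section we use Proposition \ref{seven}.

\begin{theorem}\label{six}
For all $n\geq6$ and all $M$ we have $Q(n,M)\geq7/5$.
\end{theorem}
\begin{proof}
Take $t>1$ with $t\equiv1\pmod{420M}$. Then $d$ is an integer divisible by $30M$ and prime to $t$. The polynomials $g_i$ have integer coefficients, and $K$ is a positive even integer. Apply Lemma \ref{pad} with $b_0=K$, $L=dt$ and $m=n-4$. Set $M'=M\,|b_1\cdots b_m|$.

We check the hypotheses of Lemma \ref{local} for $g_1,\dots,g_4$, with $r=6$ and with $M'$ in place of $M$. There are three cases.

Let $p\mid d$. This includes $p=2,3,5$ and all prime divisors of $M$. Since $3\mid d$, both $d^2/3$ and $w^2/3$ are divisible by $p$. So the values of the $g_i$ at $x=1$ are congruent to $1,-1,t,-t^{15}$ modulo $p$. They are all units.

Let $p\mid t$. Then $p\nmid 2M'$. At $x=1$ the values of $g_1,g_2,g_4$ are congruent to $1,-1,-(4d^2/3)^3$ modulo $p$. These are units, so $x=1$ is nearly balanced at $p$.

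Let $p\nmid dt$. Then $p\geq7$. The leading coefficients of the $g_i$ are units modulo $p$, and their product has at most six roots modulo $p$. So at some integer all four values are units.

In each case the minimal valuation is zero. Lemma \ref{local} gives points $x_k$ for which the integers $g_i(x_k)$ are pairwise coprime and prime to $2M'$. Hence the tuple
\[
\big(g_1(x_k),\dots,g_4(x_k),b_1,\dots,b_m\big)
\]
satisfies conditions (i) and (iii). Its largest entry is comparable to $|x_k|^7$, and its radical is $O(|x_k|^5)$.

Suppose that a relation with fixed coefficients $\ep_i\in\{-1,0,1\}$ holds for infinitely many $k$. Then it holds identically in $x$. By Proposition \ref{seven}, the first four coefficients are equal. So it is a relation between $K,b_1,\dots,b_m$, and all its coefficients are equal by Lemma \ref{pad}. There are finitely many choices of coefficients, so condition (ii) holds for all large $k$.
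\end{proof}

\section{Appendix}\label{app sec}
\subsection{What remains open}
We do not determine $Q_{R(4)}$, and we do not prove that it is finite. Four pairwise coprime polynomials with zero sum, not all constant, satisfy $H\leq2(r-1)$ by a theorem of Shapiro and Sparer, see \cite[Theorem 1.2]{dB}. So the ratio $H/(r-1)$ in Lemma \ref{local} cannot exceed $2$ for $n=4$.

When $3\mid M$, our lower bound for $Q(4,M)$ depends on $M$. We do not know a bound greater than $1$ that holds for all $M$. For odd $n$ and $5,10\notin F$, the bound $5/3$ of \cite{HKS} remains better than that of Theorem \ref{six}.

\end{document}
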